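# Hörmander's theorem for Gaussian noise: a sharp Cameron–Martin criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a differential equation driven by a Gaussian rough path has a smooth density under Hörmander's condition, provided that the noise can produce a monotone increment in time σ at a Cameron–Martin cost of at most exp(σ^{−β}) for some β < 2H. Here H is the regularity exponent of the noise. The theorem fails at the exponent 2H. No roughness, sign condition on correlations or complementary Young regularity is needed. An approximate version of the criterion covers analytic and band-limited noise, which is completely predictable from any time interval. We also prove the Cass–Litterer–Lyons estimate and Malliavin smoothness for all covariances of Hölder-controlled ρ-variation, ρ < 2.

## 1. Introduction

### 1.1 Setting and previous results

Let $X=(X^1,\dots,X^d)$ be a continuous centred Gaussian process on $[0,T]$ with independent components and $X_0=0$. Write $R_i$ and $\mathcal H_i$ for the covariance and Cameron–Martin space of $X^i$, and $\mathcal H=\bigoplus_i\mathcal H_i$. Write $x_I$ for the increment of a path $x$ over an interval $I$. We assume throughout that, for some $\rho\in[1,2)$ and $H\in[\frac1{2\rho},1]$,

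$$V_\rho(R_i;[s,t]^2):=\sup_{\mathcal P,\mathcal P'}\Big(\sum_{I\in\mathcal P,\,I'\in\mathcal P'}|\mathbb E X^i_IX^i_{I'}|^\rho\Big)^{1/\rho}\le C(t-s)^{2H}.\tag{R}$$

The supremum is over pairs of partitions of $[s,t]$. For $H=1/(2\rho)$ this is the usual Hölder-controlled $\rho$-variation condition, under which $X$ has a canonical rough path lift $\mathbf X$ [FV, Ch. 15].

Let $V_0,\dots,V_d\in C_b^\infty(\mathbb R^n;\mathbb R^n)$ and consider

$$dY=V_0(Y)\,dt+\sum_{i=1}^dV_i(Y)\,d\mathbf X^i,\qquad Y_0=y_0.\tag{1.1}$$

For a possibly empty word $w=w_1\dots w_k$ in $\{0,\dots,d\}$ and $1\le i\le d$, put $V_{w,i}=[V_{w_1},[\dots[V_{w_k},V_i]\dots]]$. *Hörmander's condition* says that the vectors $V_{w,i}(y_0)$ span $\mathbb R^n$. The basic question of non-Markovian Hörmander theory is for which noises this forces $Y_t$ to have a smooth density.

For fractional Brownian motion, smoothness was proved by Baudoin and Hairer [BH] for Hurst index above $1/2$, and by Hairer and Pillai [HP] above $1/3$. For general Gaussian noise, Cass and Friz [CF] proved existence of a density without drift. They assumed non-degeneracy, a zero–one law, a small-time support condition, and

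* *complementary Young regularity* (CYR): $\mathbf X$ has finite $p$-variation and $\mathcal H\subset C^{q\text{-var}}$, with $1/p+1/q>1$.

Friz and Shekhar [FS] included a drift for truly rough noise.

To my knowledge, the best general smoothness theorem is that of Cass, Hairer, Litterer and Tindel [CHLT, Thm 3.5]. Let $\mathcal F^{I}$ be generated by the increments of $X$ on the two sides of $I$. Besides (R) and i.i.d. components, their theorem requires CYR and both of the following:

$$\operatorname{Var}(X^i_I\mid\mathcal F^I)\ge c|I|^\alpha\quad\text{for some }\alpha<2/\rho,\tag{1.2}$$

$$\operatorname{Cov}(X^i_I,X^i_{I'}\mid\mathcal F^I)\ge0\quad\text{for all }I'\subset I.\tag{1.3}$$

Friz, Gess, Gulisashvili and Riedel [FGGR] derived CYR from finite mixed $(1,\rho)$-variation, a strengthening of finite $\rho$-variation. They verified (1.2) and (1.3) for stationary increments with a concave variance function. This covers random Fourier series whose coefficients satisfy a concavity condition. Density bounds under related sign conditions are in [GOT].

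### 1.2 Results

Fix $q\ge1$ with $1/q+1/(2\rho)>1$. The choice $q=1$ is always allowed, and we do not assume $\mathcal H\subset C^{q\text{-var}}$.

A *ramp on* $I=[s,t]$ is a continuous nondecreasing function on $[0,T]$ that equals $0$ on $[0,s]$ and $1$ on $[t,T]$. The cost of a ramp with tolerance $\eta\ge0$ is

$$\Lambda(I,\eta)=\max_i\ \inf\{\|h\|_{\mathcal H_i}:\ \|h-g\|_{q\text{-var};[0,T]}\le\eta\text{ for some ramp }g\text{ on }I\}.$$

**Theorem 1.** *Assume (R) and Hörmander's condition, and let $0<t\le T$.*

**(a)** *If $\Lambda(I,\eta)<\infty$ for all intervals $I$ and all $\eta>0$, then $Y_t$ has a density.*

**(b)** *Suppose there are $\beta\in(0,2H)$ and $\theta>\beta\rho/2$ such that, for each fixed integer $j\ge1$ and all sufficiently small $\sigma$,*

$$\Lambda\big([(j-1)\sigma,j\sigma],\,\exp(-\sigma^{-\theta})\big)\le\exp(\sigma^{-\beta}).\tag{1.4}$$

*Then $Y_t$ has a density in the Schwartz space. In particular, this holds if $\Lambda(I,0)\le\exp(|I|^{-\beta})$ for some $\beta<2H$ and all short $I$.*

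**(c)** *The exponent $2H$ is optimal. For every admissible $(\rho,H)$ there is an equation satisfying (R) and Hörmander's condition, with $\Lambda(I,0)\le\exp(5|I|^{-2H})$ for all short $I$, such that $Y_1$ has a compactly supported, essentially unbounded density.*

The proof needs Malliavin calculus without CYR. For $p\in(2\rho,4)$, let $\mathcal N(\mathbf X)$ be the least number of intervals in a partition of $[0,T]$ on each of which $\mathbf X$ has $p$-variation at most $1$.

**Theorem 2.** *Assume only (R). For every $r>\rho$ there are $c,C>0$ with*

$$\mathbb P(\mathcal N(\mathbf X)>A)\le C\exp(-cA^{2/r}),\qquad A\ge1.$$

*The Jacobian of the flow of (1.1) and its inverse have all moments, and $Y_t$ belongs to the space $\mathbb D^\infty$ of Malliavin smooth random variables.*

Under CYR, these conclusions are due to Cass, Litterer and Lyons [CLL] and Inahama [I]. CYR follows from (R) for $\rho<3/2$, but can fail for every $\rho\in[3/2,2)$. For example, take fractional Brownian motion of index $1/(2\rho)$ and add an independent Gaussian multiple of a $1/\rho$-Hölder function whose $q$-variation is infinite for all $q<\rho$.

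**Corollary 3.** *Under Hörmander's condition, $Y_t$ has a Schwartz density for every $t\in(0,T]$ in each of the following cases.*

1. *(R) holds, and each $\mathcal H_i$ contains all smooth functions vanishing to infinite order at $0$.*
2. *(R) and (1.3) hold, and $\operatorname{Var}(X^i_I\mid\mathcal F^I)\ge\exp(-|I|^{-\beta})$ for some $\beta<2H$ and all short $I$.*
3. *(R) and (1.2) hold, and either $\rho<3/2$ or the mixed variation of [FGGR] satisfies $V_{1,\rho}(R_i;I^2)\le C|I|^{1/\rho}$.*
4. *$T<2\pi$ and $X^i_t=\sum_{k\ge1}\big(\sqrt{a_k}\,\xi^i_k\sin kt+\sqrt{a_{-k}}\,\xi^i_{-k}(\cos kt-1)\big)$, with independent standard Gaussians $\xi^i_k$ and, for some $\epsilon>0$,*
$$c\exp(-|k|^{1/3})\le a_k\le C|k|^{-3/2-\epsilon}.$$
5. *$X^i_t=\int_0^t\xi^i_s\,ds$, where the $\xi^i$ are independent continuous stationary centred Gaussian processes whose spectral measures are not singular.*

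*In case 4, a density still exists if the lower bound is replaced by $a_k>0$.*

Case 2 contains the theorem of [CHLT]. It removes CYR and replaces the restricted power in (1.2) by a stretched exponential. Case 3 shows that, in the setting of [FGGR], the sign condition (1.3) can simply be deleted. Case 4 needs no monotonicity or concavity of the coefficients. Case 5 includes the covariance $e^{-(t-s)^2}$ and band-limited noise, for which the conditional variance in (1.2) vanishes on every proper subinterval.

Some control on the shape of the perturbation, such as the monotonicity of ramps, is needed. Brownian motion on $[0,1]$ conditioned on $\int_0^1e^s\,dB_s=0$ has conditional variances comparable to $|I|^3$. Yet for this noise the solution of $dY=-Y\,dt+dX$ is deterministic at time $1$.

### 1.3 Method

The proofs in [HP, CHLT] extract brackets from the roughness of the noise through a Norris lemma. We extract them by differentiating in finitely many Cameron–Martin directions.

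A controllability argument shows that, at every driving path that is small on a short initial interval, some derivative of bounded order of the relevant Malliavin derivatives is not too small (Section 4). A differencing argument on many consecutive intervals turns this into small-ball estimates of arbitrary order (Section 5).

Several ingredients come from earlier work:

* Taylor expansion of the Malliavin matrix goes back to [KS] and is used in [CF].
* Controllability in the presence of a fixed rough path appears in [BGN] and the work cited there.
* The differencing step uses the box inequality familiar from the work of Weyl and Gowers, and from sublevel set estimates [CCW].
* Section 3 follows the isoperimetric strategy of [CLL] and uses independent copies of the noise as in [I].

## 2. Preliminaries

Our hypotheses pass to subintervals $[0,t]$, so we take $t=T$. Fix $p\in(2\rho,4)$ with $1/p+1/q>1$. For Theorem 2 take $q=1$.

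For a Lipschitz path $z$, let $S^w(z)_{s,t}$ be its iterated integrals and $S_N(z)_{s,t}$ its signature truncated at level $N$. Let $\|z\|_{p;I}$ and $\|z\|_{\gamma\text{-Höl}}$ be the homogeneous $p$-variation and Hölder norms of $S_3(z)$. Define $\mathcal N(z)$ as above.

Write $x^{(m)}$ for the piecewise linear interpolation of $x$ with mesh $T2^{-m}$. For every $r\ge1$, we have $\|x^{(m)}\|_{r\text{-var}}\le3\|x\|_{r\text{-var}}$.

### Gaussian facts

See [FV, Ch. 15 and App. D], and [FV2] for the comparison of $V_\rho$ with controlled variation.

**(G1)** For $h\in\mathcal H_i$, $\ \|h\|_{\rho\text{-var};I}\le\|h\|_{\mathcal H_i}V_\rho(R_i;I^2)^{1/2}$.

**(G2)** For $1/4<\gamma<1/(2\rho)$, the lifts of $X^{(m)}$ converge to $\mathbf X$ in the $\gamma$-Hölder metric, in every $L^s$, $s<\infty$. The homogeneous norm of $\mathbf X$ has a Gaussian tail, with constants depending only on the exponents, $d$, $T$ and the constant in (R). The same holds for a finite family of independent copies of $X$.

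Applying this to $u^{-H}X_{u\,\cdot}$ on $[0,1]$ gives

$$\mathbb P(\|\mathbf X\|_{p;[0,u]}\ge\delta)\le C\exp(-c\delta^2u^{-2H}).\tag{2.1}$$

**(G3)** (Borell's inequality.) If a set has Gaussian measure at least $1/2$, its sum with the Cameron–Martin ball of radius $R$ has measure at least $1-e^{-R^2/2}$.

### Deterministic facts

**(D1)** Young pairing [FV, §9.4] gives

$$\|(x,k)\|_{p;I}\le C(\|x\|_{p;I}+\|k\|_{q\text{-var};I}).$$

Hence $\mathcal N((x,k))\le C\mathcal N(x)$ when $\|k\|_{q\text{-var}}$ is bounded. If $1/p+1/q'>1$, then $S_N(x+k)$ depends continuously on the lift of $x$ in $p$-variation and on $k$ in $q'$-variation [FV, §§9.1, 9.4].

**(D2)** Consider an equation with $C_b^\infty$ vector fields driven by $z$. The derivatives of orders $1,\dots,N$ of its flow and inverse flow are bounded by $\exp(C_N\mathcal N(z))$. For $\mathcal N(z)=1$ this is in [FV, §11.2]. The general case follows by composing $\mathcal N(z)$ flows.

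For a Lipschitz driver $x$, let $Y_s$ solve (1.1) started at $y$, and let $J_s=\partial Y_s/\partial y$. Put $\Phi(x)=Y_T$ and

$$G_y(x;k)=\sum_i\int_0^TJ_s^{-1}V_i(Y_s)\,dk^i_s=J_T^{-1}D\Phi(x)[k].$$

We omit $y$ when $y=y_0$. Given Lipschitz paths $k_1,\dots,k_L$, write $a\cdot k=\sum a_jk_j$. Treat the $a_j$ as additional state variables, cut off outside a neighbourhood of $[-1,1]$, and apply (D2). As functions of $a\in[-1,1]^L$,

$$\|\Phi(x+a\cdot k)-y\|_{C^N}+\|G_y(x+a\cdot k;k_j)\|_{C^N}\le\exp\big(C\mathcal N((t,x,k_1,\dots,k_L))\big).\tag{2.2}$$

Here $t$ denotes the time path, and $C$ depends on $N$ and $L$ but not on $y$.

**(D3)** Let $z=(t,x)$ and $\delta=\|z\|_{p;[0,s]}\le1$. Then $|Y_s-y|+|J_s^{-1}-\mathrm{Id}|\le C\delta$, and for $N\ge3$,

$$\Big|J_s^{-1}V_i(Y_s)-\sum_{|w|\le N}V_{w,i}(y)S^w(z)_{0,s}\Big|\le C_N\delta^{N+1}.$$

This is the Euler estimate [FV, Ch. 10] for the system $(Y,J^{-1},J^{-1}V_i(Y))$. The coefficients come from the identity $d(J^{-1}W(Y))=\sum_{j=0}^dJ^{-1}[V_j,W](Y)\,dz^j$.

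## 3. Proof of Theorem 2

### 3.1 The tail estimate

We may decrease $r$, so assume $\rho<r\le p/2$. Put $\gamma=1/(2r)>1/4$. We first prove

$$\sup_m\mathbb P(\mathcal N(X^{(m)})>A)\le C\exp(-cA^{2/r}).\tag{3.1}$$

Let $X'$ be an independent copy of $X$, with expectation $\mathbb E'$. For a piecewise linear path $x$ put

$$Q(x)^2=\mathbb E'\big[1+\|(x,X'^{(m)})\|_{\gamma\text{-Höl}}^6\big].$$

By (G2), there is $Q_0$, independent of $m$, with $\mathbb P(Q(X^{(m)})\le Q_0)\ge1/2$. Let $R\ge1$. By (G3), with probability at least $1-e^{-R^2/2}$ we can write

$$X^{(m)}=x+h,\qquad Q(x)\le Q_0,\qquad h=\mathbb E'[ZX'^{(m)}],\qquad\mathbb E'Z^2\le R^2.$$

Define the control

$$\omega(s,t)=R^r(t-s)+\|h\|^r_{r\text{-var};[s,t]}.$$

By (G1), $\omega(0,T)\le CR^r$. Consider an interval with $\omega=\omega(s,t)\le1$. For a word $W$ of length at most three in the letters $x,h$, let $I^W_{s,t}$ be the corresponding tensor-valued iterated integral.

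If $W$ contains no $h$, then $|I^W_{s,t}|\le C(t-s)^{\gamma|W|}\le C\omega^{\gamma|W|}$.

If $W$ contains exactly one $h$, then $I^W=\mathbb E'[ZI^{W'}]$, where $W'$ has $X'^{(m)}$ in place of $h$. By Cauchy–Schwarz,

$$|I^W_{s,t}|\le CR(t-s)^{\gamma|W|}\le C\omega^{\gamma|W|}\qquad(|W|=2,3).$$

The last step uses $R(t-s)^{2\gamma}=(R^r(t-s))^{2\gamma}$. This estimate takes the place of CYR.

We also have $|I^h_{s,t}|\le\omega^{2\gamma}$. Since $r<2$, Young's inequality gives $|I^{hh}_{s,t}|\le C\omega^{4\gamma}$.

It remains to treat words $W=W_1W_2W_3$ with at least two letters $h$. Chen's identity gives

$$I^W_{s,t}-I^W_{s,u}-I^W_{u,t}=I^{W_1}_{s,u}\otimes I^{W_2W_3}_{u,t}+I^{W_1W_2}_{s,u}\otimes I^{W_3}_{u,t}.$$

Each product pairs $I^h$ with a word of length two, or pairs $I^x$ with $I^{hh}$. So the right side is $O(\omega^{4\gamma})$. Since $x$ and $h$ are Lipschitz, the sums of $I^W$ over partitions of $[s,t]$ tend to zero with the mesh. As $4\gamma>1$, Young's argument of removing partition points one at a time gives $|I^W_{s,t}|\le C\omega^{4\gamma}$.

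Summing over words, level $k\le3$ of the signature of $x+h$ is $O(\omega^{k\gamma})$. Thus $\|x+h\|_{p;[s,t]}\le C\omega(s,t)^\gamma$ whenever $\omega(s,t)\le1$. Cutting $[0,T]$ into intervals on which $\omega$ is a small constant gives $\mathcal N(x+h)\le CR^r$. This proves (3.1).

When the lift of $X^{(m)}$ is within $p$-variation distance $1/2$ of $\mathbf X$, we have $\mathcal N(\mathbf X)\le\mathcal N(2X^{(m)})$. So (3.1) for $2X$ gives the tail bound for $\mathbf X$. Since $2/r>1$, all exponential moments of $\mathcal N(X^{(m)})$ are bounded uniformly in $m$. The assertion about Jacobians follows from (D2) and Fatou's lemma.

### 3.2 Malliavin smoothness

The variable $\Phi_m=\Phi(X^{(m)})$ is a smooth function of finitely many Gaussians, with derivatives of at most exponential growth. Hence $\Phi_m\in\mathbb D^\infty$. If $B_1,\dots,B_k$ are independent copies of $X$, multilinearity gives

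$$\|D^k\Phi_m\|^2_{\mathcal H^{\otimes k}\otimes\mathbb R^n}=\mathbb E_B\big|D^k\Phi(X^{(m)})[B_1^{(m)},\dots,B_k^{(m)}]\big|^2.$$

Apply (2.2), and then (3.1) to the process $(X,B_1,\dots,B_k)$. This shows that $(\Phi_m)$ is bounded in every $\mathbb D^{k,s}$. Also $\Phi_m\to Y_T$ in probability, hence in every $L^s$. By [N, Lemma 1.5.3], $Y_T\in\mathbb D^\infty$. ∎

The chaos expansion gives $\|DF\|_{L^2}^2\le\|F\|_{L^2}\|F\|_{\mathbb D^{2,2}}$, so $\Phi_m\to Y_T$ in $\mathbb D^{1,2}$. Therefore the Malliavin matrices $\Gamma_m$ of $\Phi_m$ and $\Gamma$ of $Y_T$ satisfy

$$\Gamma_m\to\Gamma\quad\text{in probability}.\tag{3.2}$$

## 4. A deterministic non-degeneracy lemma

Assume Hörmander's condition. There are an integer $\ell$ and a neighbourhood $\mathcal U$ of $y_0$ such that

$$\max_{i,\ |w|\le\ell}|v\cdot V_{w,i}(y)|\ge c\qquad(y\in\mathcal U,\ |v|=1).\tag{4.1}$$

Fix $\kappa\in(0,H)$ and an integer $N\ge\max(3,\ell)$ with $\kappa(N+1)/2\ge\ell+1$.

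**Lemma 4.** *There are an integer $\nu$ and constants $c,\tau_0>0$ with the following property. Let $\tau\le\tau_0$, $y\in\mathcal U$ and $|v|=1$, and let $x$ be Lipschitz with $\|x\|_{p;[0,\tau]}\le\tau^\kappa$. For $\alpha=(i,j)\in\{1,\dots,d\}\times\{1,\dots,\nu\}$, let $g_\alpha$ be the basis vector $e_i$ times any Lipschitz ramp on $[(j-1)\tau/\nu,j\tau/\nu]$. Put*

$$f_\alpha(a)=v\cdot G_y(x+a\cdot g;g_\alpha).$$

*Then some partial derivative of order at most $N$ (possibly zero) of some $f_\alpha$ has absolute value at least $c\tau^\ell$ at $a=0$.*

*Proof.* **Step 1: finitely many controls suffice.** For a Lipschitz path $\varphi:[0,1]\to\mathbb R^d$ with $\varphi_0=0$, write $\hat\varphi_u=(u,\varphi_u)$. We claim that the tensors $S_N(\hat\varphi)_{0,u}$, as $\varphi$ and $u$ vary, span the truncated tensor algebra $T^N(\mathbb R^{d+1})$.

Spatial segments can be traversed arbitrarily fast. So the closure of this set of tensors contains

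$$\exp(t_1e_{w_1})\otimes\dots\otimes\exp(t_ke_{w_k})$$

for every word of length $k\le N$ and all small $t_j\ge0$. The coefficient of $t_1\cdots t_k$ in this polynomial is $e_{w_1}\otimes\dots\otimes e_{w_k}$, which proves the claim.

Hence there are finitely many pairs $(\varphi_l,u_l)$ and $c_0>0$ such that

$$\max_l|\langle\psi,S_N(\hat\varphi_l)_{0,u_l}\rangle|\ge c_0|\psi|\qquad\text{for all }\psi\in T^N(\mathbb R^{d+1}).\tag{4.2}$$

**Step 2: ramps reproduce these controls.** Put $\delta=\tau^{\kappa/2}\ge\tau$ and

$$a^l_{(i,j)}=\varphi^i_l(j/\nu)-\varphi^i_l((j-1)/\nu).$$

Because ramps are monotone, the path $u\mapsto(a^l\cdot g)_{\tau u}$ has total variation at most $C$ and is uniformly within $C/\nu$ of $\varphi_l$. By interpolation, it converges to $\varphi_l$ in $q'$-variation for every $q'>1$ as $\nu\to\infty$, uniformly over all choices of ramps.

Also $\|x/\delta\|_{p;[0,\tau]}\le\tau^{\kappa/2}$. Set

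$$z^l_u=\big(u,\ x_{\tau u}/\delta+(a^l\cdot g)_{\tau u}\big).$$

By the continuity in (D1), we can fix $\nu$ large and then $\tau_0$ small so that, for every $l$,

$$|S_N(z^l)_{0,u}-S_N(\hat\varphi_l)_{0,u_l}|\le c_0/2\qquad\text{when }|u-u_l|\le1/\nu.\tag{4.3}$$

**Step 3: one control gives a large value.** Choose $i$ attaining the maximum in (4.1). Let $|w|_0$ be the number of zeros in $w$, and define

$$\psi_w=\tau^{|w|_0}\delta^{|w|-|w|_0}\,v\cdot V_{w,i}(y),\qquad|w|\le N.$$

Then $|\psi|\ge c\tau^\ell$. Choose $l$ attaining the maximum in (4.2), and $j$ with $u_l\in[(j-1)/\nu,j/\nu]$. Let $\alpha=(i,j)$.

By (D1), the path $(t,x+\delta a^l\cdot g)$ has norm $\|\cdot\|_{p;[0,\tau]}$ at most $C\delta$. For the solution it drives, (D3) gives

$$v\cdot J_{\tau u}^{-1}V_i(Y_{\tau u})=\langle\psi,S_N(z^l)_{0,u}\rangle+O(\delta^{N+1}),\qquad 0\le u\le1.$$

Integrate against the probability measure $dg_\alpha^i$ and use (4.2) and (4.3):

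$$|f_\alpha(\delta a^l)|\ge c\tau^\ell-C\delta^{N+1}.$$

The function $f_\alpha$ does not change if $x$ is stopped at time $\tau$. So (2.2) bounds its $C^{N+1}$ norm by a constant, and Taylor's formula gives

$$|f_\alpha(\delta a^l)|\le C\max_{0\le k\le N}|D^kf_\alpha(0)|+C\delta^{N+1}.$$

Since $\delta^{N+1}\le\tau^{\ell+1}$, the lemma follows. ∎

## 5. Small eigenvalues of the Malliavin matrix

**Proposition 5.** *Assume (R) and Hörmander's condition. Fix $\kappa\in(0,H)$, $r\in(\rho,2)$ and an integer $M\ge1$. There are an integer $j_0$ and constants $B,\sigma_0>0$ with the following property. Let $\sigma\le\sigma_0$ be such that $T/\sigma$ is a power of $2$. Let $A,\Lambda_*\ge1$ and $\eta,\varepsilon>0$ satisfy*

$$\max_{j\le j_0}\Lambda([(j-1)\sigma,j\sigma],\eta)<\Lambda_*,\qquad\eta\le(\sigma e^{-A})^B,\qquad\varepsilon\le(\sigma e^{-A}/\Lambda_*)^B.\tag{5.1}$$

*Then*

$$\mathbb P(\lambda_{\min}(\Gamma)<\varepsilon)\le\varepsilon^M+B\exp(-\sigma^{-2(H-\kappa)}/B)+B\exp(-A^{2/r}/B).$$

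*Proof.* Take $\ell,N,\nu$ from Section 4 and put

$$L=(4M+n)N(N+1)2^{N+2},\qquad K=NL^N,\qquad j_0=K\nu,$$

$$\tau=\nu\sigma,\qquad\mu=\tau^{\ell+1},\qquad\mu_*=\mu^{2KN+2},\qquad\zeta=\varepsilon^{1/4}.$$

Constants $C$ may depend on these integers, but not on $\sigma,A,\Lambda_*,\eta,\varepsilon$ or the level $m$ below. For any given such $C$, taking $\sigma_0$ small and $B$ large in (5.1) ensures

$$\eta e^{CA}\le\mu_*,\qquad C\Lambda_*e^{CA}\zeta^{1/(2N+2)}\le\mu_*.\tag{5.2}$$

**Step 1: the perturbations.** For $\alpha=(i,j)$ with $j\le j_0$, choose $\bar h_\alpha\in\mathcal H_i\subset\mathcal H$ of norm at most $\Lambda_*$, within $q$-variation distance $\eta$ of $e_i$ times a ramp on $[(j-1)\sigma,j\sigma]$.

Fix $m$ with $T2^{-m}\le\sigma$. Let $h_\alpha=\bar h_\alpha^{(m)}$, and let $g_\alpha$ be the interpolated ramp. It is still a ramp on the same interval, and $\|h_\alpha-g_\alpha\|_{q\text{-var}}\le3\eta$.

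Divide the indices into $K$ *blocks*: block $b$ consists of the $(i,j)$ with $(b-1)\nu<j\le b\nu$.

Let $\mathcal G$ be the set of piecewise linear paths $x$ of mesh $T2^{-m}$ with

$$\|x\|_{p;[0,K\tau]}\le\tau^\kappa,\qquad\mathcal N(x)\le A.$$

By (G2), (2.1) and (3.1), $\limsup_m\mathbb P(X^{(m)}\notin\mathcal G)$ is bounded by the last two terms in the proposition. By (3.2), it suffices to show

$$\mathbb P(X^{(m)}\in\mathcal G,\ \lambda_{\min}(\Gamma_m)<\varepsilon)\le\varepsilon^M.\tag{5.3}$$

Fix a unit vector $v$. For $x\in\mathcal G$ and $a\in[-1,1]^{dj_0}$ define

$$F^x_\alpha(a)=v\cdot G(x+a\cdot h;h_\alpha),\qquad f^x_\alpha(a)=v\cdot G(x+a\cdot g;g_\alpha).$$

These functions have three properties.

(i) We have $\|f^x\|_{C^{N+1}}\le C$ and $\|F^x-f^x\|_{C^{N+1}}\le\eta e^{CA}\le\mu_*$.

The first bound is (2.2) with $x$ stopped at $K\tau$. For the second, apply (2.2) and (D1) to the family consisting of all $g_\alpha$ and all $(h_\alpha-g_\alpha)/\eta$. Compare the parameter values $(a,\eta a)$ and $(a,0)$, and use the linearity of $G$ in its last argument.

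(ii) If $\alpha$ is in block $b$, then $f_\alpha^x$ does not depend on the variables of later blocks.

Indeed, the later ramps vanish up to time $b\tau$.

(iii) Each block contains indices $\alpha_0,\dots,\alpha_k$, with $0\le k\le N$, such that

$$|\partial_{\alpha_1}\cdots\partial_{\alpha_k}f^x_{\alpha_0}(0)|\ge\mu.\tag{5.4}$$

To see this, restart the equation at the initial time $s=(b-1)\tau$ of the block. By (D3), $Y_s\in\mathcal U$ and $|(J_s^{-1})^{\mathsf T}v|\ge1/2$. Apply Lemma 4 with this point and the normalisation of this vector.

Our aim is to bound the probability of

$$E_v=\{x\in\mathcal G:\ \max_\alpha|v\cdot G(x;h_\alpha)|\le\zeta\}.$$

For $x\in E_v$, the order $k$ in (5.4) is positive, since $\zeta+\mu_*<\mu$. By the pigeonhole principle, some order $k\in\{1,\dots,N\}$ occurs in at least $L^k$ blocks.

A *type* consists of an order $k$, a set $\mathcal B$ of $L^k$ blocks, and indices $\alpha_0(b),\dots,\alpha_k(b)$ in each block $b\in\mathcal B$. The number of types is bounded by a constant. Fix a type, and let $E$ be the set of $x\in E_v$ for which (5.4) holds with these indices for all $b\in\mathcal B$. These sets cover $E_v$.

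**Step 2: a lower bound for the $k$-th derivative.** Choose a bijection

$$\mathcal B\to\{1,\dots,L\}^k,\qquad b\mapsto\iota(b)=(\iota_1(b),\dots,\iota_k(b)).$$

Put $\pi_b=\mu^{2(K-b)}$. For $1\le s\le k$ define a linear map $U_s:\mathbb R^L\to\mathbb R^{dj_0}$ by

$$U_se_j=\sum_{b\in\mathcal B:\ \iota_s(b)=j}\pi_b\,e_{\alpha_s(b)}.$$

We claim that for all $x\in E$ and $\xi_1,\dots,\xi_k\in\mathbb R^L$,

$$\big|D^kF^x(0)[U_1\xi_1,\dots,U_k\xi_k]\big|\ge\mu_*|\xi_1|\cdots|\xi_k|.\tag{5.5}$$

Consider the square matrix, indexed by $b\in\mathcal B$ and $\mathbf j\in\{1,\dots,L\}^k$, with entries

$$\mathsf M_{b,\mathbf j}=\pi_b^{-k}D^kF^x_{\alpha_0(b)}(0)[U_1e_{j_1},\dots,U_ke_{j_k}].$$

By (i), replacing $F^x$ by $f^x$ changes each entry by at most $C\mu^{-2KN}\mu_*=C\mu^2$. After this replacement the entry is

$$\sum_{\substack{b_1,\dots,b_k\in\mathcal B\\ \iota_s(b_s)=j_s}}\ \Big(\prod_{s=1}^k\frac{\pi_{b_s}}{\pi_b}\Big)\,\partial_{\alpha_1(b_1)}\cdots\partial_{\alpha_k(b_k)}f^x_{\alpha_0(b)}(0).$$

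Terms with some $b_s>b$ vanish by (ii). Terms with all $b_s\le b$ and some $b_s<b$ are $O(\mu^2)$. The remaining term has $b_1=\dots=b_k=b$. It occurs exactly when $\mathbf j=\iota(b)$, and has absolute value at least $\mu$.

Thus, after identifying $b$ with $\iota(b)$, the matrix $\mathsf M$ is within $O(\mu^2)$ of a diagonal matrix whose entries have absolute value at least $\mu$. Its least singular value is at least $\mu/2$. Applying it to $\xi_1\otimes\dots\otimes\xi_k$ and using $\pi_b^k\ge\mu^{2KN}$ proves (5.5).

**Step 3: a small random shift rarely lands in $E$.** Put $\delta=\zeta^{1/(k+1)}$. Let $\xi=(\xi_1,\dots,\xi_k)$ have independent entries, each uniform on $[0,1]^L$, and set $a(\xi)=\delta\sum_sU_s\xi_s$. We claim that for every piecewise linear $x$,

$$\mathbb P_\xi\big(x+a(\xi)\cdot h\in E\big)\le C\delta^{L/(k2^{k+1})}.\tag{5.6}$$

Take independent copies $\xi^0,\xi^1$ of $\xi$. For $\omega\in\{0,1\}^k$ put

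$$x_\omega=x+a(\xi_1^{\omega_1},\dots,\xi_k^{\omega_k})\cdot h.$$

Applying Cauchy–Schwarz once in each of the $k$ variables gives the box inequality

$$\mathbb P_\xi(x+a(\xi)\cdot h\in E)^{2^k}\le\mathbb P_{\xi^0,\xi^1}(x_\omega\in E\text{ for all }\omega).\tag{5.7}$$

Suppose all the $x_\omega$ lie in $E$. Put $F=F^{x_{(0,\dots,0)}}$ and $\Delta_s=\xi^1_s-\xi^0_s$. By the definition of $E_v$,

$$\Big|F\Big(\delta\sum_s\omega_sU_s\Delta_s\Big)\Big|\le C\zeta=C\delta^{k+1}\qquad\text{for all }\omega.$$

The alternating sum of these $2^k$ values of $F$ equals

$$\delta^k\int_{[0,1]^k}D^kF\Big(\delta\sum_st_sU_s\Delta_s\Big)[U_1\Delta_1,\dots,U_k\Delta_k]\,dt.$$

By (i), this is $\delta^kD^kF(0)[U_1\Delta_1,\dots,U_k\Delta_k]+O(\delta^{k+1})$. Hence (5.5) and (5.2) give

$$\prod_s|\Delta_s|\le C\delta/\mu_*\le\delta^{1/2}.$$

So some $|\Delta_s|$ is at most $\delta^{1/(2k)}$. This event has probability at most $C\delta^{L/(2k)}$, and (5.7) yields (5.6).

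**Step 4: removing the shift.** By (5.2), $\|a(\xi)\cdot\bar h\|_{\mathcal H}\le C\delta\Lambda_*\le1$. The Cameron–Martin formula and Cauchy–Schwarz therefore give, for every $\xi$,

$$\mathbb P(X^{(m)}\in E)^2\le e\,\mathbb P(X^{(m)}+a(\xi)\cdot h\in E).$$

Average over $\xi$, use (5.6) conditionally on $X$, and take square roots. Summing over types and recalling the choice of $L$, we obtain

$$\mathbb P(X^{(m)}\in E_v)\le C\zeta^{4M+n},\tag{5.8}$$

uniformly in $v$.

**Step 5: all directions.** Suppose that $X^{(m)}\in\mathcal G$ and $\lambda_{\min}(\Gamma_m)<\varepsilon$. Then some unit vector $u$ satisfies

$$|u\cdot J_TG(X^{(m)};h_\alpha)|\le\varepsilon^{1/2}\Lambda_*\qquad\text{for all }\alpha.$$

Put $v=J_T^{\mathsf T}u/|J_T^{\mathsf T}u|$. Since $|J_T^{-1}|\le e^{CA}$, (5.2) gives

$$|v\cdot G(X^{(m)};h_\alpha)|\le\zeta^2\Lambda_*e^{CA}\le\zeta/2.$$

By (i), the vectors $G(X^{(m)};h_\alpha)$ are bounded by a constant. So $X^{(m)}\in E_{v'}$ for some $v'$ in a fixed $c\zeta$-net of the sphere. The net can be chosen with at most $C\zeta^{1-n}$ points. By (5.8), the probability in (5.3) is at most $C\zeta^{4M+1}\le\varepsilon^M$. ∎

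### Proof of Theorem 1(a)

Fix $\kappa,r$ and $M=1$. Given $\sigma$ and $A$, choose $\eta=(\sigma e^{-A})^B$. By hypothesis, some finite $\Lambda_*$ satisfies the first condition in (5.1). In Proposition 5 let $\varepsilon\to0$, and then let $\sigma\to0$ and $A\to\infty$. This gives $\det\Gamma>0$ almost surely. By Theorem 2 and the Bouleau–Hirsch criterion [N, Thm 2.1.2], $Y_T$ has a density. ∎

### Proof of Theorem 1(b)

Choose $\beta'\in(\beta,2H)$ and $r\in(\rho,2)$ with $\beta'r/2<\theta$. Then choose $\theta'$ and $\kappa>0$ with

$$\beta'r/2<\theta'<\min(\theta,\beta'),\qquad2(H-\kappa)>\beta'.$$

Fix $M$. For small $\varepsilon$, choose $\sigma$ with $T/\sigma$ a power of $2$ and

$$\sigma^{-\beta'}\le\log(1/\varepsilon)<(\sigma/2)^{-\beta'}.$$

Put $A=\sigma^{-\theta'}$, $\eta=\exp(-\sigma^{-\theta})$ and $\Lambda_*=2\exp(\sigma^{-\beta})$. Then (5.1) holds for small $\varepsilon$, because $\theta'<\theta$ and $\beta,\theta'<\beta'$.

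Both $\sigma^{-2(H-\kappa)}$ and $A^{2/r}$ grow faster than $\log(1/\varepsilon)$. Hence

$$\mathbb P(\lambda_{\min}(\Gamma)<\varepsilon)\le3\varepsilon^M$$

for small $\varepsilon$. Since $M$ is arbitrary, $(\det\Gamma)^{-1}$ has all moments. Together with $Y_T\in\mathbb D^\infty$, this gives a Schwartz density [N, §2.1.4]. ∎

## 6. Sharpness: proof of Theorem 1(c)

Take $T=d=1$. Let $\xi$ be a standard Gaussian and $B$ an independent Brownian motion. Set

$$\psi(u)=\exp(-u^{-2H}),\qquad X_t=\xi t^H+\int_0^t\psi(u)B_u\,du.$$

The covariance has $1$-variation at most $(t^H-s^H)^2+(t-s)^2\le2(t-s)^{2H}$ on $[s,t]^2$. So (R) holds.

Given $I$ of length $\sigma$, let $g$ be a ramp whose derivative is a rescaled fixed smooth bump on the right half of $I$. On that half, $u\ge\sigma/2$. Therefore, for small $\sigma$,

$$\Lambda(I,0)\le\|(g'/\psi)'\|_{L^2}\le C\sigma^{-C}\exp\big((\sigma/2)^{-2H}\big)\le\exp(5\sigma^{-2H}).$$

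Choose a smooth function $b$ supported in $[-\frac14,\frac14]$ with

$$b'(0)\ne0,\qquad\int_0^\infty b(u^H)\,du=0.$$

Let $\chi(x)=\arctan\sinh x$, so that $\chi'=\cos\chi$. Extend $b\circ\chi^{-1}$ by zero to $\mathbb R$, and consider

$$dY^1=\cos(Y^1)\,d\mathbf X,\qquad dY^2=b(\chi^{-1}(Y^1))\,dt,\qquad Y_0=0.$$

Here $V_1(0)=(1,0)$ and $[V_0,V_1](0)=(0,-b'(0))$, so Hörmander's condition holds. The solution at time $1$ is the bounded random vector

$$Y_1=\Big(\chi(X_1),\ \int_0^1b(X_t)\,dt\Big).$$

It has a density by part (a).

For small $\tau$, the event $\{\xi\ge\tau^{-H}/2,\ \sup_{[0,1]}|B|\le1/4\}$ has probability at least $c\exp(-\tau^{-2H}/4)=c\,\psi(\tau)^{1/4}$. On this event:

* $b(X_t)=b(\xi t^H)=0$ for $t\ge\tau$;
* $|X_t-\xi t^H|\le\psi(\tau)$ for $t\le\tau$;
* $\int_0^\tau b(\xi t^H)\,dt=\xi^{-1/H}\int_0^\infty b(u^H)\,du=0$.

It follows that

$$\mathbb P\big(|Y_1^2|\le\|b'\|_\infty\psi(\tau)\big)\ge c\,\psi(\tau)^{1/4}.$$

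A bounded, compactly supported density would make the left side $O(\psi(\tau))$. Letting $\tau\to0$ shows that the density is essentially unbounded. ∎

## 7. Proof of Corollary 3

We work with one component and drop its index. Throughout, $\sigma=|I|$.

**Case 1.** By the closed graph theorem, the inclusion into $\mathcal H$ of the Fréchet space of smooth functions flat at $0$ is continuous. So $\|h\|_{\mathcal H}\le C\|h\|_{C^k}$ on that space, for some $k$. Rescaling a fixed smooth ramp gives $\Lambda(I,0)\le C\sigma^{-k}$.

**Case 2.** Let

$$Z=X_I-\mathbb E[X_I\mid\mathcal F^I],\qquad h^I(t)=\mathbb E[ZX_t]/\mathbb EZ^2.$$

Then $h^I$ equals $0$ before $I$ and $1$ after $I$, and $\|h^I\|_{\mathcal H}=\operatorname{Var}(X_I\mid\mathcal F^I)^{-1/2}$. Condition (1.3) says exactly that $h^I$ is nondecreasing. So $h^I$ is a ramp, and $\Lambda(I,0)\le\exp(\sigma^{-\beta})$.

**Case 3.** For every $q$ with $1/q$ slightly above $1-1/(2\rho)$,

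$$\|h\|_{q\text{-var};I'}\le C|I'|^{1/(2\rho)}\|h\|_{\mathcal H}.$$

For $\rho<3/2$ this follows from (G1). In the other case it follows from [FGGR, Thm 1.1], which gives $\|h\|_{q_0\text{-var};I'}\le\|h\|_{\mathcal H}V_{1,\rho}(R;I'^2)^{1/2}$ with $1/q_0=1/2+1/(2\rho)$. Since $\alpha<2/\rho$, we may choose such a $q>1$ with

$$1/q-1-1/(2\rho)+\alpha/2<0.$$

Divide $I$ into $m$ equal intervals $I_l$. Put $h=m^{-1}\sum_lh^{I_l}$, and let $g$ be the linear ramp on $I$. The difference $h-g$ vanishes outside $I$ and at the division points. Hence

$$\|h-g\|_{q\text{-var}}\le Cm^{1/q-1}\big(1+(\sigma/m)^{1/(2\rho)-\alpha/2}\big)\le C\sigma^{-C}m^{-c}.$$

Also $\|h\|_{\mathcal H}\le C(m/\sigma)^{\alpha/2}$. Thus $\Lambda(I,\eta)\le C(\sigma\eta)^{-C}$ for $\sigma,\eta\le1$. Condition (1.4) follows with $\beta=H$ and any $\theta\in(\beta\rho/2,\beta)$.

**Case 4.** We first verify (R). We may assume $\epsilon<1/2$. Put $H=1/4+\epsilon/2$ and choose $\rho$ with $1/2<1/\rho<H+1/4$. In particular $H>1/(2\rho)$.

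The upper bound on $a_k$ embeds $\mathcal H$ in the Sobolev space $W^{1/2+H,2}$. Morrey's inequality gives

$$|h_{I'}|^2\le C|I'|^{2H}\iint_{I'\times I'}\frac{|h_u-h_v|^2}{|u-v|^{2+2H}}\,du\,dv.$$

So for disjoint intervals of length at most $\delta$, the map sending $h$ to its vector of increments has norm at most $C\delta^H$ from $\mathcal H$ to $\ell^2$.

Take two partitions of $I$. In each, group together the intervals with length in $(2^{-j-1}\sigma,2^{-j}\sigma]$. Group $j$ has at most $2^{j+1}$ members. The covariance matrix between groups $j$ and $j'$ is one increment map composed with the adjoint of another. Its operator norm is therefore at most $C\sigma^{2H}2^{-(j+j')H}$.

This matrix has rank at most $C2^{(j+j')/2}$ and at most $C2^{j+j'}$ entries. Passing through the Hilbert–Schmidt norm, the $\ell^\rho$ norm of its entries is at most

$$C\sigma^{2H}\,2^{(j+j')(-H+1/4+1/\rho-1/2)}.$$

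The exponent is negative, so summing over $j,j'\ge0$ proves (R).

If all $a_k>0$, then $\mathcal H$ contains every trigonometric polynomial vanishing at $0$. Since $T<2\pi$, these approximate any smooth ramp in $C^1[0,T]$. Theorem 1(a) applies.

Now assume the stated lower bound. For any $s\in(1/3,1)$ there is a Gevrey bump $\chi\ge0$ supported in $[0,1]$, with integral $1$ and $|\hat\chi(u)|\le Ce^{-|u|^s}$. Let $h$ be the $2\pi$-periodic function with $h(0)=0$ whose derivative is $\chi$ rescaled to $I$ minus $\chi$ rescaled to $[T,2\pi]$, both with mass one.

On $[0,T]$, $h$ is a ramp on $I$. For small $\sigma$,

$$\|h\|_{\mathcal H}^2\le C\sum_{k\ge1}\exp\big(k^{1/3}-2(\sigma k)^s\big)\le C\sigma^{-1}\exp\big(\sigma^{-s/(3s-1)}\big).$$

The last bound follows by splitting the sum at the point where $k^{1/3}=(\sigma k)^s$. As $s\uparrow1$, the exponent $s/(3s-1)$ tends to $1/2<2H$. Theorem 1(b) applies.

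**Case 5.** Here (R) holds with $\rho=H=1$, and we take $q=1$. We verify (1.4) with $\beta=7/4$ and $\theta=1$. Fix $j$, let $I=[(j-1)\sigma,j\sigma]$, and put $m=\lceil\sigma^{-8/5}\rceil$.

*A polynomial concentrated on $I$.* Write $\{\sqrt t:t\in I\}=[u_0-w,u_0+w]$. Then $w\ge c_j\sqrt\sigma$. With $\mathsf T_m$ the Chebyshev polynomial, put

$$Q(u)=\mathsf T_m\Big(1+\frac{w^2-(u-u_0)^2}{4T}\Big)^2,\qquad P_0(t)=Q(\sqrt t)+Q(-\sqrt t).$$

Then $P_0$ is a polynomial of degree at most $2m$. It is nonnegative on $[0,T]$ and at most $2$ on $[0,T]\setminus I$. Moreover $Q(u)\ge\frac14e^{cmw}$ for $|u-u_0|\le w/2$. Hence $P=P_0/\int_IP_0$ satisfies

$$\int_IP=1,\qquad\int_{[0,T]\setminus I}P\le C\sigma^{-1}\exp(-c_j\sigma^{-11/10}).\tag{7.1}$$

*Approximation from $\mathcal H$.* The spectral measure dominates a multiple of Lebesgue measure on some bounded set $E$ of positive measure. By the spectral representation, for $\phi\in L^2(E;\mathbb C)$ the path given by

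$$h(0)=0,\qquad h'(t)=\operatorname{Re}\int_Ee^{itu}\phi(u)\,du$$

belongs to $\mathcal H$, with norm at most $C\|\phi\|_{L^2(E)}$.

By the Remez inequality, the coefficients of a polynomial of degree at most $4m$ are bounded by $C^m$ times its $L^1$ norm on any fixed bounded set of positive measure. Applied on $[0,T]$, this gives $|P^{(k)}(0)|\le C^m(2m)!$ for all $k$. Applied on $E$, it gives by duality a function $\phi$ with

$$\int_E(iu)^k\phi(u)\,du=P^{(k)}(0)\quad(0\le k\le4m),\qquad\|\phi\|_{L^2(E)}\le C^m(2m)!.$$

Taylor's formula for the exponential then yields

$$\sup_{[0,T]}|h'-P|\le C^m\frac{(2m)!}{(4m)!}\le e^{-m}$$

for large $m$. Let $g(t)=\int_{[0,t]\cap I}P$, which is a ramp on $I$. By (7.1), for small $\sigma$,

$$\|h-g\|_{1\text{-var}}\le\exp(-\sigma^{-1}),\qquad\|h\|_{\mathcal H}\le\exp(Cm\log m)\le\exp(\sigma^{-7/4}).$$

This is (1.4). ∎
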